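\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\tC}{{\widetilde C}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}

\title{Isogenies of Jacobians over Hurwitz spaces}
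\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the Jacobians isogenous to that of a very general curve in a subvariety of small codimension of a Hurwitz space with doubly transitive monodromy. They come from curves parametrizing subsets of the fibres of the cover. The result applies to families of genus $g$ with as few as $24\sqrt g$ moduli. For a subvariety of codimension $k$ of any gonal locus, not made of covers of irrational curves, we show that there is no other isogenous Jacobian if $g>7k+24$. For $g\ge 10$ the same conclusion holds for every subvariety of $\cM_g$ of positive dimension not contained in a fixed proper closed subset.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Consider an irreducible family $\cZ$ of smooth complex curves of genus $g$, with very general member $C$. We ask for which curves $C'$ there is an isogeny $JC'\to JC$; no compatibility with the polarizations is required. Bardelli and Pirola \cite{BP} showed that $C'\cong C$ when $\cZ=\cM_g$ and $g\ge4$. Marcucci, Naranjo and Pirola \cite{MNP} reached this conclusion for $\cZ$ of codimension $k$ in $\cM_g$ with $g>3k+4$, and for divisors when $g\ge5$. It also holds when $\cZ$ contains the hyperelliptic locus and $g\ge4$, by work of Naranjo and Pirola \cite{NP}, completed and extended by de Gaay Fortman and Schreieder \cite{dGFS}. All these families have at least $2g-1$ moduli.

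On smaller families non-trivial isogenies do occur, so the problem becomes that of describing them. Let $f:C\to\bP^1$ be a cover of degree $n$, with Galois closure $\tC$ and monodromy group $G\subset S_n$. For a non-empty proper subset $S\subset\{1,\dots,n\}$ with setwise stabilizer $G_S$, put $C_S=\tC/G_S$. A point of $C_S$ determines a divisor of degree $|S|$ contained in a fibre of $f$, and this gives a homomorphism $\iota_S:JC_S\to JC$. By a \emph{Hurwitz space} we mean an irreducible component of the space of covers of $\bP^1$ with prescribed ramification, modulo $\operatorname{Aut}\bP^1$. Our main result is the following.

\begin{thm}\label{main}
Let $\cH$ be a Hurwitz space of covers of degree $n$ and genus $g$ with doubly transitive monodromy group, in which each fibre contributes at most $m$ to the degree of the ramification divisor. Let $\cZ\subset\cH$ be an irreducible subvariety of codimension $k\ge0$, and assume
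\[
g\ge 18m^2(3k+8),\qquad g\ge 3mn.
\]
Let $C\to\bP^1$ be a very general member of $\cZ$. Then $\End(JC)=\bZ$, and the curves whose Jacobian is isogenous to $JC$ are exactly the curves $C_S$ of genus $g$. Every isogeny $JC_S\to JC$ is a rational multiple of $\iota_S$.
\end{thm}

\begin{cor}\label{altsym}
If moreover $n\ge7$ and the monodromy group is $A_n$ or $S_n$, then $JC$ is isogenous to no other Jacobian.
\end{cor}

The ramification is arbitrary, so these families can be very small. Take for instance $n\ge7$ odd and $288(n-1)+2$ points of total ramification, with group $A_n$. Then $g=144(n-1)^2$, and the corollary applies to a family of dimension less than $24\sqrt g$.

For the gonal loci the method gives better constants. For $2\le n\le (g+3)/2$, let $\cM^1_{g,n}\subset\cM_g$ be the locus of curves of gonality at most $n$. Its dimension is $\min(2g+2n-5,\,3g-3)$.

\begin{thm}\label{gonal}
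Let $\cZ\subset\cM^1_{g,n}$ be an irreducible subvariety of codimension $k$, whose very general member $C$ does not cover a curve of smaller positive genus. If $g>7k+24$, then $\End(JC)=\bZ$ and $JC$ is isogenous to no other Jacobian.
\end{thm}

So the theorem of \cite{MNP} holds, with $7k+24$ in place of $3k+4$, when the codimension is measured in any gonal locus. This reaches dimensions of about $\frac{13}{7}g+2n$. The hypothesis on covers is automatic if $\dim\cZ\ge 2g-1$, and it is necessary for $\End(JC)=\bZ$. A linear bound on $k$ cannot be avoided: Mestre's family of isogenies \cite{Me} has codimension $g-2$ in the hyperelliptic locus. Remark \ref{fano} describes a family of isogenies with $g+3$ moduli.

Our last result concerns the whole range of codimensions in $\cM_g$. Its proof is independent of the others. It is a short application of the geometric Zilber--Pink theory of \cite{DR,MPT}; see \cite{BKU,UY} for related non-density statements.

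\begin{thm}\label{generic}
Let $g\ge4$ and $e(g)=\max\{0,\,6g-6-g(g+1)/2\}$. There is a proper closed subset $\cB_g\subset\cM_g$ with the following property. If $\cZ\not\subset\cB_g$ is irreducible and $\dim\cZ>e(g)$, then the Jacobian of a very general curve of $\cZ$ is isogenous to no other Jacobian. For $g\ge10$ the condition on the dimension is just $\dim\cZ>0$.
\end{thm}

The proof of Theorems \ref{main} and \ref{gonal} starts, like that of \cite{MNP}, from Voisin's remark that an isogeny identifies the infinitesimal variations of Hodge structure. We take branch points of $f$ as coordinates on $\cZ$. Each coordinate vector field acts on the Hodge structure with small rank, hence lifts to $C'$ with few poles. Having few poles, these lifts commute. The vector fields that translate and rescale the branch points then produce a map $C'\to\bP^1$. Finally, the Gauss--Manin connection shows that the isogeny comes from a morphism between the local systems of the two covers. The study of deformations of small rank through rank two bundles is taken from \cite{MNP}. A related idea, recovering a local system on a curve from the variation of its cohomology, is used by Landesman and Litt \cite{LL} over a general base curve of large genus.

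Section 2 sets up the language of derivations. Section 3 deals with the curve $C$, and Section 4 with $C'$. The proofs of Theorems \ref{main} and \ref{gonal} and of Corollary \ref{altsym} are completed in Section 5. Theorem \ref{generic} is proved in Section 6.

\section{Reduction to a problem on derivations}

We treat Theorem \ref{main}, called \emph{case} (H), and Theorem \ref{gonal}, called \emph{case} (G), together.

In case (G) we put $m=1$. Decreasing $n$ and $k$, we may assume that $n$ is the gonality of $C$. A map $C\to\bP^1$ of degree $n$ is then primitive, since an intermediate curve could be neither rational nor irrational. Choose an irreducible family of such maps that dominates $\cZ$, is invariant under $\operatorname{Aut}\bP^1$, and has dimension at least $2g+2n-2-k$. For $n\le (g+2)/2$ this number is $\dim\cZ+3$; for $n=(g+3)/2$ we use that $\dim W^1_n(C)\ge1$. The general map has at least $2g+2n-2-k$ branch points, so at least $2g+2n-2-2k$ of them are simple. A primitive group containing a transposition is symmetric, so $G=S_n$. In case (H) we take the family of all maps whose class lies in $\cZ$.

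Let $F$ be an algebraic closure of the function field of this family. By the usual spreading out argument, it suffices to prove the theorems for the generic map $f:C\to\bP^1_F$. We view $f$ as a function $x\in F(C)$, with polar divisor $A$. The branch points $x_1,\dots,x_b$ are finite, and $F$ is algebraic over $\bC(x_1,\dots,x_b)$.

Choose a transcendence basis $(x_j)_{j\in J}$ among the branch points. The derivations $\xi_j=\partial/\partial x_j$ commute and form an $F$-basis of $\fg=\operatorname{Der}_\bC F$. For $I\subset J$, let $\fg_I$ be the span of the $\xi_j$ with $j\in I$. Let $P_i$ be the part of the ramification divisor over $x_i$, and put
\[
R_I=\sum_{i\in I}P_i+\sum_{i\notin J}P_i .
\]
In both cases
\begin{equation}\label{weight}
\deg R_I\le m(k+|I|),\qquad\text{and in particular}\qquad m(k+|J|)\ge 2g+2n-2 .
\end{equation}
Indeed, in case (H) we have $|J|=b-k$. In case (G) we have $|J|\ge 2g+2n-2-k$ and $\deg R_I\le 2g+2n-2-|J\setminus I|$. Since the family is invariant under affine transformations, the derivations
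\[
\partial=\sum_{j\in J}\xi_j,\qquad \theta=\sum_{j\in J}x_j\xi_j
\]
satisfy $\partial x_i=1$ and $\theta x_i=x_i$ for all $i=1,\dots,b$.

\vskip 2mm
Let $X$ be a smooth projective curve of genus $g$ over $F$. For a divisor $D$ we write $L(D)=H^0(X,\cO_X(D))\subset F(X)$. A \emph{lift} of $\xi\in\fg$ is a derivation of $F(X)$ extending $\xi$; we denote it by the same letter. In terms of a local parameter $z$ at a point, it acts on $F((z))$ as $\xi^z+\xi(z)\,d/dz$, where $\xi^z$ differentiates the coefficients. The \emph{polar part} of the lift is that of $\xi(z)\,d/dz$. The lift is \emph{regular} if it has no poles.

The polar parts represent, up to sign, the Kodaira--Spencer class $\KS_X(\xi)\in H^1(X,T_X)$. Thus $\xi$ has a lift with poles bounded by $D$ if and only if this class vanishes in $H^1(X,T_X(D))$. Two lifts differ by a rational vector field, and
\begin{equation}\label{few}
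\text{a rational vector field on $X$ with fewer than $2g-2$ poles is zero.}
\end{equation}

A lift acts on rational $1$-forms by $\xi(u\,dv)=\xi(u)\,dv+u\,d(\xi v)$. Locally
\begin{equation}\label{local}
\xi(u\,dz)=\xi^z(u)\,dz+d\bigl(\xi(z)u\bigr).
\end{equation}
On $H^1_{dR}(X)$, the space of forms of the second kind modulo exact forms, this action is the Gauss--Manin connection \cite{Ma}. The induced map $H^0(K_X)\to H^1(\cO_X)$ is, up to sign, the cup product with $\KS_X(\xi)$. We call its rank the \emph{rank of $\xi$ on $X$}. If $X$ is hyperelliptic, $\KS_X(\xi)$ is invariant under the involution. With Noether's theorem this shows that $\xi$ has rank zero if and only if $\KS_X(\xi)=0$.

On $C$ we use the lifts with $\xi(x)=0$. They are $F$-linear in $\xi$ and compatible with brackets. Over $x_i$ the polar part of $\xi$ is that of $-\xi(x_i)\,d/dx$, and there are no other poles. So the elements of $\fg_I$ have poles bounded by $R_I$ and rank at most $m(k+|I|)$. Every non-zero element of $\fg$ has a pole. The derivations $\partial+d/dx$ and $\theta+x\,d/dx$ are regular lifts of $\partial$ and $\theta$.

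Put $V=H^0(K_C)$. A homomorphism $JX\to JC$ induces an $F$-linear map
\[
\varphi:H^1_{dR}(C)\lra H^1_{dR}(X)
\]
that commutes with $\fg$ and sends $V$ into $H^0(K_X)$. If it is an isogeny, every $\xi$ has the same rank on $C$ and on $X$. In that case $\KS_C$ and $\KS_X$ have the same kernel.

The next three lemmas will show that certain functions of small degree cannot generate $F(X)$.

\begin{lem}\label{stable}
If a lift $\xi$ preserves a finite-dimensional $F$-subspace $\cS\subset F(X)$ that generates the field, then it is regular.
\end{lem}

\begin{proof}
Suppose $\xi$ has a pole of order $a\ge1$ at $p$. Then $\ord_p(\xi y)=\ord_p(y)-a-1$ whenever $\ord_p(y)\ne0$. As $\cS$ has finite dimension, none of its elements has a pole at $p$. So the $\xi$-stable ring $F[\cS]$ lies in $\cO_{X,p}$. Iterating $\xi$, we see that the orders of its non-zero elements are all multiples of $a+1$. This is impossible for a ring with fraction field $F(X)$.
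\end{proof}

\begin{lem}\label{growth}
Suppose $\fg$ is lifted to $X$, linearly and compatibly with brackets. Let $I\subset J$ have $\ell\ge3$ elements, and assume that every non-zero element of $\fg_I$ has a pole on $X$. Let $y,h\in F(X)$ with $\fg y=0$, and put $\cS=\langle 1,y,h\rangle+\fg_Ih$. Assume that $\cS$ generates $F(X)$ and lies in $L(D)$, where $\deg D\le\mu(\ell-2)$ for some integer $\mu$. Then $g\le\binom\mu2(\ell-2)$.
\end{lem}

\begin{proof}
Let $\xi\in\fg_I$ with $\xi h=0$. For $\eta\in\fg_I$ we have $\xi(\eta h)=[\xi,\eta]h$, so $\xi$ preserves $\cS$. Hence $\xi=0$ by Lemma \ref{stable}. Thus $\dim\cS\ge\ell$. After a general projection, $\cS$ maps $X$ birationally onto a non-degenerate curve of degree at most $\mu(\ell-2)$ in $\bP^{\ell-1}$. Now apply Castelnuovo's bound \cite[Ch.~III, \S2]{ACGH}.
\end{proof}

The last lemma is a form of the classical count of moduli of curves on a rational surface; compare \cite{AC}.

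\begin{lem}\label{severi}
Suppose $F(X)=F(t,y)$, where $t$ is non-constant with polar divisor $A_t$, and $y\in L(cA_t+D)$ with $c\ge0$ and $D$ effective. Then
\[
\dim\KS_X(\fg)\le g-1+(c+2)\deg t+2\deg D .
\]
\end{lem}

\begin{proof}
Lift each $\eta\in\fg$ so that $\eta(t)=0$. Its poles are bounded by the ramification divisor $R_t$ of $t$, and it does not increase pole orders at the points of $A_t$. Hence $\eta\mapsto\eta(y)$ is a linear map $\fg\to L(R_t+cA_t+2D)$. The target has the stated dimension by Riemann--Roch. By Lemma \ref{stable}, the kernel is contained in that of $\KS_X$.
\end{proof}

\section{Relations among holomorphic forms}

We call $\sum\eta_\alpha\otimes\omega_\alpha\in\fg\otimes_FV$ a \emph{relation} if the form $\sum\eta_\alpha\omega_\alpha$ is holomorphic on $C$. By (\ref{local}), this means that $\sum\eta_\alpha(x_i)\,\omega_\alpha$ vanishes on $P_i$ for every $i$. In this section we show that the relations determine the cover.

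\begin{lem}\label{indep}
If $|I|\le2$, then $L(A+R_I)=\langle1,x\rangle$. Consequently $L(R_I)=F$, and the space $U=H^0(K_C-A)$ surjects onto $H^0(K_C|_{R_I})$.
\end{lem}

\begin{proof}
Let $h\in L(A+R_I)$. If $h\in F(x)$, it has no pole on $R_I$, because the multiplicities of $R_I$ are smaller than the ramification indices. So $h\in\langle1,x\rangle$.

Otherwise $F(x,h)=F(C)$, as $f$ is primitive. Put $\ell=\lceil n/m\rceil+3k+8$. By (\ref{weight}) we can choose $I\subset I'\subset J$ with $|I'|=\ell$. The space $\langle1,x,h\rangle+\fg_{I'}h$ lies in $L(A+2R_I+R_{I'})$, and this divisor has degree at most
\[
n+2m(k+2)+m(k+\ell)\le 2m(\ell-2).
\]
Lemma \ref{growth} gives
\[
g\le m(2m-1)(\ell-2)\le(2m-1)(n+3km+7m-1).
\]
In case (H) the right side is less than $2g/3+g/9$. In case (G) we get $g\le 6k+15$, since $n\le(g+3)/2$. Both are impossible. The last assertion of the lemma follows by Serre duality.
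\end{proof}

\begin{lem}\label{pure}
The relations are spanned by those of the form $\xi\otimes\omega$, with $\xi\in\fg_I$ for some $I$ with $|I|\le2$.
\end{lem}

\begin{proof}
Let $\sum_j\xi_j\otimes\omega_j$ be a relation. Then $\omega_j$ vanishes on $P_j$ for each $j\in J$. For $i\notin J$, the restriction of the relation to $P_i$ lies in $\fg^i\otimes H^0(K_C|_{P_i})$, where $\fg^i=\{\xi:\xi(x_i)=0\}$.

The space $\fg^i$ is spanned by elements $\xi$ lying in some $\fg_I$ with $|I|\le2$. Given such a $\xi$, Lemma \ref{indep} provides $\omega\in V$ with prescribed restriction to $P_i$ and vanishing on $R_I-P_i$. Then $\xi\otimes\omega$ is a relation. Subtracting relations of this kind, we may assume that each $\omega_j$ vanishes on $R_{\{j\}}$. Now each $\xi_j\otimes\omega_j$ is a relation.
\end{proof}

Fix an algebraic closure $\Lambda$ of $F(x)$, and let $\tau_1,\dots,\tau_n$ be the $F(x)$-embeddings of $F(C)$ in $\Lambda$. Their images generate $F(\tC)$.

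\begin{prop}\label{flat}
Let $\varphi$ be induced by a homomorphism $JX\to JC$. Suppose $\fg$ is lifted linearly to $X$ so that:
\begin{enumerate}
\item[a)] for each relation $\sum\eta_\alpha\otimes\omega_\alpha$, the form $\sum\eta_\alpha\varphi(\omega_\alpha)$ is holomorphic;
\item[b)] there is a non-constant $x'\in F(X)$ such that $\fg x'=0$, and $\partial+d/dx'$ and $\theta+x'd/dx'$ are regular.
\end{enumerate}
Embed $F(X)$ in $\Lambda$ so that $x'\mapsto x$. Then there are constants $c_i\in F$ with $\sum c_i=0$, such that $\sum c_i\tau_i$ maps $F(C)$ into $F(X)$ and
\[
\varphi(\omega)=\sum_ic_i\,\tau_i(\omega)\qquad\text{for all }\omega\in V.
\]
\end{prop}

\begin{proof}
We write $x$ for $x'$. For $u\in U$ we have $xu\in V$, and $\partial\otimes xu-\theta\otimes u$ is a relation. By a), b) and (\ref{local}), the function $(\varphi(xu)-x\varphi(u))/dx$ has no poles on $X$. It vanishes at the poles of $x$. Therefore
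\begin{equation}\label{linear}
\varphi(xu)=x\,\varphi(u)\qquad\text{for }u\in U.
\end{equation}

Write $f_*K_C=K_{\bP^1}\oplus\cE$. The generic fibre of $\cE$ is the space $\Omega^0$ of rational forms of trace zero, and $V=H^0(\cE)$, $U=H^0(\cE(-\infty))$. Since $h^0(A)=2$ we have $H^1(\cE(-1))=0$, so $\cE=\bigoplus\cO(a_i)$ with all $a_i\ge0$. Thus $\Omega^0$ has an $F(x)$-basis $(u_i)$ such that the $x^lu_i$ with $0\le l\le a_i$ form a basis of $V$, and those with $l<a_i$ lie in $U$. By (\ref{linear}), $\varphi|_V$ extends to an $F(x)$-linear map $\psi$ from $\Omega^0$ to the rational forms on $X$.

The space $\Omega^0$ is stable under $\fg$, and $\xi_j\psi-\psi\xi_j$ is $F(x)$-linear. Let $\omega\in H^0(K_C-R_{\{j\}})$. Then $\xi_j\otimes\omega$ is a relation. So $\xi_j\varphi(\omega)$ and $\varphi(\xi_j\omega)$ are holomorphic forms with the same cohomology class, and they are equal. By Lemma \ref{indep} these $\omega$ surject onto $V/U$, which is the fibre of $\cE$ at $\infty$. Hence they span $\Omega^0$ over $F(x)$. We conclude that $\psi$ commutes with every $\xi_j$, and so with $\partial$.

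The derivation $\partial+d/dx$ is regular on both curves. It therefore preserves holomorphic forms and commutes with $\varphi$ on $V$. By the Leibniz rule it commutes with $\psi$. Hence $\psi$ commutes with $d/dx$.

Divide by $dx$ and extend by $1\mapsto0$. We obtain an $F(x)$-linear map $F(C)\to F(X)\subset\Lambda$ commuting with $d/dx$. Every $F(x)$-linear map $F(C)\to\Lambda$ is uniquely of the form $\sum c_i\tau_i$ with $c_i\in\Lambda$. The commutation gives $dc_i/dx=0$, that is, $c_i\in F$. Evaluating at $1$ gives $\sum c_i=0$.
\end{proof}

\begin{cor}\label{end}
We have $\End(JC)=\bZ$.
\end{cor}

\begin{proof}
Take $X=C$ and $x'=x$, and let $\varphi$ come from an endomorphism. For a relation $\xi\otimes\omega$ as in Lemma \ref{pure} we have $\xi\varphi(\omega)-\varphi(\xi\omega)=dh$, with $h\in L(R_I)=F$. So Proposition \ref{flat} applies; we embed $F(C)$ by $\tau_1$. The vector $(c_i)$ is fixed by the stabilizer of $1$ in $G$, so $c_2=\dots=c_n$ by double transitivity. Thus $\varphi$ acts on $V$ as a scalar $c$, which is an algebraic integer.

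Being horizontal, $\varphi$ also acts as $c$ on the classes of the forms $\xi\omega$ with $\xi\in\fg$ and $\omega\in V$. By Lemma \ref{indep} these classes do not all lie in $V$. On the other hand, $\varphi$ acts as $\bar c$ on $H^1_{dR}(C)/V$, by Hodge symmetry. So $c$ is real, $\varphi$ is a scalar on $H^1$, and $c\in\bZ$.
\end{proof}

\section{Lifting the derivations to the second curve}

From now on $\varphi$ is induced by an isogeny $JC'\to JC$. By Corollary \ref{end} the Jacobian $JC'$ is simple. Hence every field strictly between $F$ and $F(C')$ is rational.

\begin{lem}\label{small}
Let $\xi\in\fg$ have rank $r$, with $g>6r+6$. Then $\xi$ has a lift to $C'$ with poles bounded by an effective divisor $D$ such that, for $s=h^0(D)-1$,
\[
\deg D\le r+2s,\qquad s\le r+1.
\]
In particular $\deg D\le 3r+2$.
\end{lem}

\begin{proof}
Suppose first that $C'$ is hyperelliptic. As a linear form on $H^0(2K_{C'})$, the class $\KS_{C'}(\xi)$ vanishes on the anti-invariant part. The invariant part is the space of binary forms of degree $2g-2$, and the corresponding $g\times g$ Hankel matrix has rank $r<g$. By Sylvester's theorem \cite[\S1.3]{IK}, our linear form vanishes on the multiples of a non-zero binary form of degree $r$. Take for $D$ the pull-back of the divisor of this form. Then $\deg D=2r$ and $s=r$.

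Now let $C'$ be non-hyperelliptic. The class $\KS_{C'}(\xi)$ defines an extension
\[
0\lra\cO_{C'}\lra\cF\lra K_{C'}\lra0
\]
with $h^0(\cF)=g+1-r$. By Nagata's theorem \cite{Na}, $\cF$ has a line subbundle of degree at least $(\deg\cF-g)/2=(g-2)/2$. This subbundle maps non-trivially to $K_{C'}$, so it is $K_{C'}(-D)$ with $D$ effective. The extension splits over $K_{C'}(-D)$, so $\xi$ has a lift with poles bounded by $D$. Moreover
\[
h^0(D)+h^0(K_{C'}-D)\ge g+1-r.
\]
Let $M$ be one of $D$ and $K_{C'}-D$, chosen of degree $e\le g-1$, and put $s=h^0(M)-1$. By Riemann--Roch the inequality reads $e\le r+2s$.

We claim that $3s\le e+1$. This is clear if $s\le0$, or if the map defined by $|M|$ has degree at least $3$. This map cannot have degree $2$, since its image would be rational and $C'$ hyperelliptic. If it is birational, Castelnuovo's lemma and Clifford's theorem \cite[Ch.~III]{ACGH} give $3s\le h^0(2M)\le e+1$. This proves the claim.

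It follows that $s\le r+1$ and $e\le 3r+2<(g-2)/2$. So $M=D$.
\end{proof}

Put $\ell_0=3k+10$ in case (H) and $\ell_0=2$ in case (G). Put $\rho=m(k+\ell_0)$. Our hypotheses give $g>6\rho+6$ and $\ell_0\le|J|$. So Lemma \ref{small} applies to the elements of $\fg_I$ whenever $|I|\le\ell_0$. We lift each $\xi_j$ to $C'$ by that lemma, and extend to $\fg$ by $F$-linearity.

\begin{prop}\label{lift}
This lifting is compatible with brackets. If $|I|\le\ell_0$, then:
\begin{enumerate}
\item[a)] the lift of each $\xi\in\fg_I$ is the one given by Lemma \ref{small};
\item[b)] the poles of all elements of $\fg_I$ are bounded by one divisor $D_I$, of degree at most $3m(k+|I|)+2$;
\item[c)] every non-zero element of $\fg_I$ has a pole on $C'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e=3\rho+2$, so that $4e<2g-2$. The polar divisor of a bracket of two lifts is at most twice the sum of their polar divisors. Hence the bracket of the lifts of $\xi_i$ and $\xi_j$ is a vector field with at most $4e$ poles. It vanishes by (\ref{few}), which proves the first assertion.

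We prove a) by induction on $|I|$. Write $\xi=\eta+c\,\xi_j$ with $\eta\in\fg_{I\setminus\{j\}}$. Our lift of $\xi$ has at most $2e$ poles, and that of Lemma \ref{small} has at most $e$. They agree by (\ref{few}). For b), take the polar divisor of a general element of $\fg_I$.

For c), suppose $\xi\in\fg_I$ is regular on $C'$. Then $\KS_C(\xi)=0$, so $\xi$ has a regular lift to $C$. By (\ref{few}) this is the lift with $\xi(x)=0$. Hence $\xi=0$.
\end{proof}

\section{End of the proof}

We check the two hypotheses of Proposition \ref{flat} for $X=C'$.

\begin{prop}\label{transfer}
For each relation $\sum\eta_\alpha\otimes\omega_\alpha$, the form $\sum\eta_\alpha\varphi(\omega_\alpha)$ is holomorphic on $C'$.
\end{prop}

\begin{proof}
By Lemma \ref{pure} we may assume that the relation is $\xi\otimes\omega$, with $\xi\in\fg_I$ and $|I|\le2$. Let $D$, $r$ and $s$ be as in Lemma \ref{small}. Since $\varphi$ is horizontal, (\ref{local}) gives
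\begin{equation}\label{exact}
\xi\varphi(\omega)-\varphi(\xi\omega)=dh,\qquad h\in L(D)\cap L(D_I).
\end{equation}
Suppose that $h$ is not constant.

\vskip 2mm
\emph{Claim:} $h$ lies in a subfield $F\subset N\subsetneq F(C')$ that is stable under $\xi$.
\vskip 2mm

Granting the claim, take the trace of (\ref{exact}) to $N$. The trace commutes with $\xi$, and it kills holomorphic forms because $N$ is rational. We get $[F(C'):N]\,dh=0$, a contradiction.

To prove the claim, note that a subfield containing $F$, a non-constant function $t$ and $\xi t$ is stable under $\xi$, because it is algebraic over $F(t)$.

\vskip 2mm
\textbf{Case (H).} Choose $I'\supset I$ with $|I'|=\ell_0=3k+10$. Let $N$ be the field generated by $\cS=\langle1,h\rangle+\fg_{I'}h$. It is stable under $\xi$. We have $\cS\subset L(2D_I+D_{I'})$, and this divisor has degree at most
\[
6m(k+2)+3m(k+\ell_0)+6\le 6m(\ell_0-2).
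\]
If $N=F(C')$, then Lemma \ref{growth} and Proposition \ref{lift} give $g\le 3m(6m-1)(3k+8)$. This contradicts the hypothesis.

\vskip 2mm
\textbf{Case (G).} Here $r\le k+2$ and $s\ge1$. Since $g>7k+24$,
\begin{equation}\label{moduli}
\dim\KS_{C'}(\fg)=\dim\cZ\ge 2g-1-k>g+6r+11 .
\end{equation}
Suppose that $|D|$ defines a birational map. Projecting from $s-2$ general points of the curve, we obtain a birational plane model of degree at most $\deg D-s+2\le 2r+3$. So $F(C')=F(t,y)$ with $\deg t\le 2r+3$ and $y\in L(A_t)$. Lemma \ref{severi} bounds the left side of (\ref{moduli}) by $g+6r+8$, a contradiction.

Hence $L(D)$ generates a proper subfield, necessarily of the form $F(t)$. Put $n'=\deg t$. Then $sn'\le\deg D\le r+2s$. If $n'\ge3$, we get $s+(n'-2)\le s(n'-2)+1\le r+1$. The inequality $s+n'-2\le r+1$ also holds for $n'=2$, by Lemma \ref{small}. Therefore
\[
4n'+2\deg D\le 2r+4(s+n'-2)+8\le 6r+12 .
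\]
Let $N=F(t,\xi t)$. It contains $h$ and is stable under $\xi$. As $\xi t\in L(2A_t+D)$, Lemma \ref{severi} and (\ref{moduli}) show that $N\ne F(C')$.
\end{proof}

\begin{prop}\label{pencil}
There is a non-constant $x'\in F(C')$ such that $\fg x'=0$, and $\partial+d/dx'$ and $\theta+x'd/dx'$ are regular.
\end{prop}

\begin{proof}
The derivations $\partial$ and $\theta$ lie in the kernel of $\KS_C$, hence in that of $\KS_{C'}$. So there are rational vector fields $Y_0,Y_1$ on $C'$ such that $\partial+Y_0$ and $\theta+Y_1$ are regular.

Let $D_j$ be the polar divisor of $\xi_j$ on $C'$. Since $[\xi_j,\partial]=0$ and $[\xi_j,\theta]=\xi_j$, we have
\[
[\xi_j,Y_0]=[\xi_j,\partial+Y_0],\qquad [\xi_j,Y_1]=[\xi_j,\theta+Y_1]-\xi_j .
\]
These are vector fields with poles bounded by $2D_j$, so they vanish by (\ref{few}). Thus $\fg$ commutes with $Y_0$ and $Y_1$. Regular lifts are unique and $[\partial,\theta]=\partial$, so $[\partial+Y_0,\theta+Y_1]=\partial+Y_0$. This means $[Y_0,Y_1]=Y_0$.

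If $Y_0\ne0$, the function $x'=Y_1/Y_0$ satisfies $\fg x'=0$ and $Y_0x'=1$, and we are done. It remains to show that $\partial=\sum\xi_j$ has a pole on $C'$.

By Proposition \ref{transfer}, $\varphi$ sends $H^0(K_C-R_{\{j\}})$ into $H^0(K_{C'}-D_j)$. For $i\ne j$ in $J$, Lemma \ref{indep} gives
\[
H^0(K_C-R_\emptyset)=H^0(K_C-R_{\{i\}})+H^0(K_C-R_{\{j\}}).
\]
So if $\omega$ vanishes on $R_\emptyset$, then $\varphi(\omega)$ vanishes on $\min(D_i,D_j)$. Fix $j$, and choose such an $\omega$ that does not vanish on $P_j$. Since $L(R_{\{j\}})=F$, the class of $\xi_j\omega$ is not in $V$. Hence $\xi_j\varphi(\omega)$ has a pole at some point $q$, that is, $\ord_q\varphi(\omega)<\operatorname{mult}_qD_j$. It follows that $\operatorname{mult}_qD_i<\operatorname{mult}_qD_j$ for all $i\ne j$. So $\partial$ has a pole at $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The argument is valid in both cases (H) and (G). The pull-back of forms by $\iota_S$ is $\sum_{i\in S}\tau_i$. This is not proportional to the trace, and $V$ spans $\Omega^0$ over $F(x)$, so it is non-zero on $V$. Thus $\iota_S\ne0$ and $C_S$ has positive genus. As $JC$ is simple, $\iota_S$ is an isogeny whenever $C_S$ has genus $g$.

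Conversely, let $JC'\to JC$ be an isogeny. By Propositions \ref{transfer}, \ref{pencil} and \ref{flat}, we can embed $F(C')$ in $\Lambda$ so that $\varphi=\sum c_i\tau_i$ on $V$. The field $F(C')\cap F(\tC)$ carries the non-zero holomorphic forms $\varphi(\omega)$. It is not rational, so it equals $F(C')$. Hence $C'=\tC/H$ for a subgroup $H\subset G$, and $H$ fixes the vector $(c_i)$.

This vector is non-zero and has sum zero. So $S=\{i:c_i=c_1\}$ is a non-empty proper subset, and $H\subset G_S$. Then $F(C_S)$ is a non-rational subfield of $F(C')$, and $C'=C_S$. The statement on isogenies follows from Corollary \ref{end}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gonal} and Corollary \ref{altsym}]
Here $G$ is transitive on the subsets of each size $a$; write $C_a$ for the corresponding curve. We have $C_1\cong C_{n-1}\cong C$. For $2\le a\le n-2$, the permutation representation on $a$-subsets contains the one on pairs. So the genus of $C_a$ is at least the genus $g_2$ of $C_2$. It suffices to show that $g_2>g$ when $n\ge4$.

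In case (G) there are at least $2g+2n-2-2k$ simple branch points. Each contributes $n-2$ to the ramification of $C_2\to\bP^1$. Hence
\[
2g_2-2\ge(n-2)(2g+2n-2-2k)-n(n-1)\ge4(g-k)>2g-2 .
\]

In the situation of Corollary \ref{altsym}, consider a local monodromy that moves $\nu$ letters. It moves at least $\nu(n-\nu)+\binom\nu2-\nu/2\ge\nu(n-2)/2$ pairs. So it contributes at least $\nu(n-2)/4$ to the ramification of $C_2$, and less than $\nu$ to that of $C$. Hence
\[
2g_2-2\ge\tfrac14(n-2)(2g+2n-2)-n(n-1).
\]
If $g_2\le g$, then $(n-6)g\le n^2+n-6$, so $g\le n+43$. This contradicts $g\ge144$ and $g\ge3n$.
\end{proof}

\begin{rem}\label{fano}
Curves $C_S\not\cong C$ do occur in Theorem \ref{main}. We use the classical example of the construction of Gassmann and Sunada \cite{Su}; see \cite{Sm} for explicit families of this kind. Let $G=\operatorname{GL}_3(\mathbb F_2)$ act on the seven points of the Fano plane. Its involutions are double transpositions. Three of them generate $G$, and each is a product of two others. So for $g\ge576$ we can choose $g+6$ involutions that generate $G$ and have product $1$. They define a Hurwitz space of genus $g$ and dimension $g+3$, to which Theorem \ref{main} applies with $m=2$ and $k=0$.

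Up to complement, $S$ is a point, a line, a pair or a triangle. For a line, $C_S$ has genus $g$. In the last two cases $G_S$ is properly contained in the stabilizer of a line or of a point, so the genus is larger. By the Castelnuovo--Severi inequality, $C$ has only one pencil of degree $7$. The branch points are general, and the stabilizers of a point and of a line are not conjugate, so the curve of lines is not isomorphic to $C$. We obtain a subvariety of $\cM_g$ of dimension $g+3$ whose very general Jacobian is isogenous to exactly one other Jacobian.
\end{rem}

\section{Subvarieties of arbitrary codimension}

For an irreducible subvariety $Y\subset\cA_g\times\cA_g$, let $\langle Y\rangle$ be the smallest weakly special subvariety containing it, and put $\delta(Y)=\dim\langle Y\rangle-\dim Y$. A subvariety $Y$ of $W$ is \emph{weakly optimal} in $W$ if $\delta(Y')>\delta(Y)$ for all irreducible $Y\subsetneq Y'\subset W$.

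We use the following theorem of Daw and Ren \cite[\S6]{DR}, which is unconditional by \cite{MPT}. For each irreducible $W$ there are finitely many connected Shimura subdata $(H,X_H)$, with splittings $X_H=X_1\times X_2$ coming from decompositions of $H^{\rm ad}$ over $\bQ$, with the following property: if $Y$ is weakly optimal in $W$, then $\langle Y\rangle$ is the image of a fibre $X_1\times\{x_2\}$ of one of them.

\begin{proof}[Proof of Theorem \ref{generic}]
Consider the irreducible subvarieties $Y\subset\cA_g\times\cA_g$ of dimension greater than $e(g)$ whose very general point is a pair of isogenous Jacobians of non-isomorphic smooth curves. Isogeny classes are countable, so both projections of $Y$ have dimension $\dim Y$. Let $W$ be an irreducible component of the Zariski closure of the union of all these $Y$. It suffices to show that the first projection of $W$ is not dense in the Torelli locus. Suppose it is.

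Each $Y\subset W$ lies in a weakly optimal $Y'\subset W$ with $\delta(Y')\le\delta(Y)$. These $Y$ are dense in $W$. So we can choose $Y$ in such a way that the datum $(H,X_H)$ attached to $Y'$ has image containing $W$. The Torelli locus is Hodge generic. Hence $H$ has a connected normal $\bQ$-subgroup $H_1$ that maps isogenously onto the first factor $\Sp_{2g}$. The second projection of $H_1$ is either $\Sp_{2g}$ or trivial.

In the first case the two standard representations of $H_1$ are isomorphic over $\bQ$, and $H_1$ is the identity component of $H\cap(\Sp_{2g}\times\Sp_{2g})$. So every point of $W$ is a pair of isogenous abelian varieties. By \cite{BP}, $W$ lies in the diagonal. This contradicts $Y\subset W$.

In the second case $H_1=\Sp_{2g}\times1$. The first projection of $Y'$ is not a point, so $\langle Y'\rangle=\cA_g\times T$ for some subvariety $T\subset\cA_g$. Hence
\[
\delta(Y')\ge g(g+1)/2+\dim T-(6g-6).
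\]
The locus along which a given isogeny persists is special. So all the points of $\langle Y\rangle\subset\cA_g\times T$ are pairs of isogenous abelian varieties, and $\dim\langle Y\rangle\le\dim T$. Now $\delta(Y')\le\delta(Y)$ gives $\dim Y\le6g-6-g(g+1)/2$, a contradiction.
\end{proof}

The statement one would most like is that, for large $g$, the family of Remark \ref{fano} has the largest possible dimension. That is, the very general Jacobian of any subvariety of $\cM_g$ of dimension greater than $g+3$ should be isogenous to no other Jacobian. We have not proved this. By Theorems \ref{main} and \ref{gonal}, on the families they cover the question reduces to computing the genera of the curves $C_S$. By Theorem \ref{generic}, a counterexample would have to lie in $\cB_g$.

\end{document}
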